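\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\integers{{\mathbb Z}}
\def\complex{{\mathbb C}}
\def\scriptn{{\mathcal N}}

\begin{document}

\title[On the Cauchy-Pexider Equation for Hypersurfaces]
{On the Cauchy-Pexider Equation \\ for Hypersurfaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Charalambides' theorem that non-vanishing measurable solutions of $f(x)g(y)=h(x+y)$ on a connected, nowhere-flat, cylinder-free hypersurface in $\reals^d$ are exponential affine. It rests on an integration by parts, the injectivity of the Fourier transform, and the fact that three pairwise intersecting lines with independent directions are concurrent. Curvature plays no role: it is enough that the hypersurface have three linearly independent normal vectors.
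\end{abstract}

\maketitle

\section{Introduction}

The Cauchy-Pexider equation on a hypersurface $M\subset\reals^d$ with induced measure $\mu$ reads
\begin{equation}\label{Cauchy}
f(x)g(y)=h(x+y)\text{ for }\mu^2\text{-almost every }(x,y)\in M^2.
\end{equation}
When $x$ and $y$ range over all of $\reals^d$ instead, it is classical that the non-vanishing measurable solutions are exponential affine; see \cite{aczel}.

Hypersurfaces here are smooth, embedded and non-empty. They need not be closed, bounded or orientable. We put $2M=\{x+y\,\,|\,\,x,y\in M\}$, and $v\cdot x=\sum v_jx_j$ denotes the bilinear product on $\complex^d$.

Equation (\ref{Cauchy}) describes cases of equality in sharp Fourier extension inequalities. In that context it was solved by Foschi \cite{foschi} for certain paraboloids and cones, and by Christ-Shao \cite{christshao} for the sphere in $\reals^3$. Some condition on $M$ is needed, as observed in \cite{charalambides}. On the surface $\{(t,t^2,r)\,\,|\,\,t,r\in\reals\}$, the sum of two points determines their first coordinates up to order, so any function of $t$ can serve as both $f$ and $g$.

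\begin{definition}
Let $d\ge3$. A \emph{cylinder} is the image under a rigid motion of a non-empty open subset of $\Gamma\times\reals^{d-2}$, with $\Gamma$ a smooth embedded plane curve. A hypersurface is \emph{cylinder-free} if it contains no cylinder, and \emph{nowhere-flat} if it has a non-zero principal curvature at every point. We call it \emph{non-degenerate} if it has three points at which the normal vectors are linearly independent.
\end{definition}

Our purpose is to give a short proof of the main theorem of Charalambides \cite{charalambides}.

\begin{theorem}[Charalambides]\label{theorem:main}
Let $M$ be a connected, nowhere-flat, cylinder-free hypersurface in $\reals^d$, $d\ge3$. Let $f,g:M\to\complex$ and $h:2M\to\complex$ be measurable solutions of \eqref{Cauchy}, with $f$ and $g$ non-zero $\mu$-almost everywhere. Then
\[f(x)=c_1e^{v\cdot x}\quad\text{and}\quad g(x)=c_2e^{v\cdot x}\quad\text{for $\mu$-almost every }x\in M,\]
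for exactly one choice of $v\in\complex^d$ and $c_1,c_2\in\complex\setminus\{0\}$.
\end{theorem}

Every cylinder-free hypersurface is non-degenerate (Lemma~\ref{lemma:cylinder}). Theorem~\ref{theorem:main} is therefore contained in the following statement, which is the one we prove. It allows $M$ to have flat and cylindrical parts.

\begin{theorem}\label{theorem:general}
Theorem~\ref{theorem:main} holds with ``non-degenerate'' in place of ``nowhere-flat, cylinder-free''.
\end{theorem}

The additive theorem of \cite{charalambides} is obtained along the way, under the same weaker hypothesis.

\begin{theorem}\label{theorem:add}
Let $M$ be a connected, non-degenerate hypersurface in $\reals^d$, $d\ge 3$. Let $f,g:M\to\complex$ and $h:2M\to\complex$ be measurable, with $f(x)+g(y)=h(x+y)$ $\mu^2$-almost everywhere. Then $f(x)=v\cdot x+c_1$ and $g(x)=v\cdot x+c_2$ $\mu$-almost everywhere, for exactly one choice of $v\in\complex^d$ and $c_1,c_2\in\complex$.
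\end{theorem}

The idea is easiest to see when $f=g$ and all the functions are smooth and non-vanishing. For $x\in M$, the vectors in $\complex^d$ whose tangential part at $x$ is the gradient of $\log f$ along $M$ form a line $L_x$ in the normal direction. Differentiating the equation shows that $\nabla\log h(x+y)$ lies on both $L_x$ and $L_y$. So these lines meet pairwise. Since their directions are not coplanar, they all pass through one point, and this point is $v$. The proof below follows this picture with test fields in place of points, so that $f$ and $h$ are never differentiated.

In \S\ref{section:reduction} the theorems are reduced to the case $f=g$, $|f|=1$, which is settled in \S\ref{section:proof}. The results of \cite{charalambides} on approximate solutions and on products of more than two functions are not considered.

The proof in \cite{charalambides} extends the method of \cite{christshao}. It constructs a manifold of $8$-tuples of points of $M$, shows by a study of principal curvatures that a certain submersion defined on an open part of it is onto, applies the solution of the equation on balls of $\reals^d$, and patches the local solutions together. None of these steps is needed here. For spheres, Carneiro and Oliveira e Silva \cite{carneiro} adapted that proof to allow $f$ and $g$ to vanish, and Anwasia and Ars\'enio \cite{anwasia} solved the additive equation by a reduction to Cauchy's equation in one variable.

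The earlier argument closest to ours is Spohn's classification of collisional invariants \cite{spohn}. It treats the additive equation on the graph of a periodic function whose Hessian is invertible off a thin set, for locally integrable solutions. From it we take the idea of integrating by parts to obtain a bilinear identity between test functions, which is then solved by linear algebra. The normal fields used below lead to an identity which applies to the multiplicative equation and involves no Hessian. Passing from a real function $u$ to $e^{iu}$ is a familiar device for Cauchy's equation (see, for example, \cite{reem}), and the fact about concurrent lines is classical.

\section{A Reduction to Unimodular Solutions}\label{section:reduction}

We first compare the geometric hypotheses.

\begin{lemma}\label{lemma:cylinder}
A cylinder-free hypersurface is non-degenerate.
\end{lemma}

\begin{proof}
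If $M$ is degenerate, rotate it so that all its normals lie in $\reals^2\times\{0\}$. After exchanging $x_1$ and $x_2$ if necessary, some open piece of $M$ is a graph $x_1=\phi(x_2,\ldots,x_d)$ over a box. The vector $(1,-\nabla\phi)$ is normal, so $\phi$ depends on $x_2$ only, and this piece is a cylinder.
\end{proof}

From now on $M$ is connected and non-degenerate. The following special case of Theorem~\ref{theorem:general} is proved in \S\ref{section:proof}.

\begin{proposition}\label{prop:unimodular}
Let $f:M\to\complex$ and $h:\reals^d\to\complex$ be Borel functions of modulus $1$ such that $f(x)f(y)=h(x+y)$ almost everywhere on $M^2$. Then $f(x)=ce^{v\cdot x}$ almost everywhere, for some $v\in\complex^d$ and $c\ne0$.
\end{proposition}

It has an additive consequence in which no boundedness is assumed.

\begin{lemma}\label{lemma:real}
Let $u:M\to\reals$ and $H:\reals^d\to\reals$ be Borel functions such that $u(x)+u(y)=H(x+y)$ almost everywhere on $M^2$. Then $u$ agrees almost everywhere with an affine function $\reals^d\to\complex$.
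\end{lemma}

\begin{proof}
Proposition~\ref{prop:unimodular} applies to $e^{iu/m}$ for each integer $m\ge1$. The case $m=1$ gives an affine function $\ell$ such that $r=u-\ell$ satisfies $e^{ir}=1$ almost everywhere. For general $m$ it shows that $e^{ir/m}$ agrees almost everywhere with a continuous function. This function takes values in the $m$-th roots of unity, so it is constant on the connected set $M$. Hence, for almost every $(x,y)$, the difference $r(x)-r(y)$ lies in $2\pi m\integers$ for all $m$, and is therefore $0$. Thus $r$ is constant almost everywhere.
\end{proof}

We now deduce Theorem~\ref{theorem:general}. After a change on null sets, $f$ and $g$ are Borel and nowhere zero. We may also take $h$ to be a nowhere zero Borel function on $\reals^d$, in whatever sense it was assumed measurable. Indeed, by Lusin's theorem almost all of $M^2$ is covered by compact sets $K_1,K_2,\ldots$ on each of which the equation holds and $f(x)g(y)$ is continuous. Let $S_j$ be the image of $K_j$ under addition. For closed $C\subset\complex$, the set $S_j\cap h^{-1}(C)$ is the image of the compact set $\{(x,y)\in K_j\,\,|\,\,f(x)g(y)\in C\}$. So $h$ is Borel on $\bigcup_jS_j$, and we set it equal to $1$ elsewhere.

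Exchanging $x$ and $y$ in (\ref{Cauchy}) gives $f(x)g(y)=f(y)g(x)$ almost everywhere. Fixing a typical $y$, we find that $g=\kappa f$ almost everywhere for a constant $\kappa\ne0$. Hence $f(x)f(y)=\kappa^{-1}h(x+y)$ almost everywhere. Apply Proposition~\ref{prop:unimodular} to $f/|f|$ and Lemma~\ref{lemma:real} to $\log|f|$. Together they show that $f(x)=c_1e^{v\cdot x}$ almost everywhere, and then $g(x)=\kappa c_1e^{v\cdot x}$ almost everywhere.

For uniqueness, suppose that $ce^{v\cdot x}=c'e^{v'\cdot x}$ almost everywhere on $M$, and hence everywhere on $M$, with $c,c'\neq0$. Differentiating along $M$ shows that $v-v'$ annihilates every tangent hyperplane. Two distinct hyperplanes span $\reals^d$, so $v=v'$ and then $c=c'$. This proves Theorem~\ref{theorem:general}.

In Theorem~\ref{theorem:add}, the same steps show that $h$ may be taken to be Borel, that $g-f$ is constant almost everywhere, and that $v,c_1,c_2$ are unique. Existence follows by applying Lemma~\ref{lemma:real} to the real and imaginary parts of $f$.
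\qed

\section{The Proof of Proposition~\ref{prop:unimodular}}\label{section:proof}

Let $\scriptn$ be the complex vector space of smooth, compactly supported normal fields $N:M\to\complex^d$. Locally such a field is $N=\psi\nu$, where $\nu$ is a smooth unit normal and $\psi$ is a smooth complex-valued function. Define
\[DN=\nabla\psi\wedge\nu:M\to\Lambda^2\complex^d,\]
using any smooth local extension of $\psi$ to $\reals^d$. Another extension changes $\nabla\psi$ by a multiple of $\nu$, and reversing $\nu$ also reverses $\psi$. So $D$ is well defined on $\scriptn$, and it is linear. By the product rule,
\begin{equation}\label{product}
D(e^{\xi\cdot x}N)=e^{\xi\cdot x}(DN+\xi\wedge N)\quad\text{for all }\xi\in\complex^d.
\end{equation}

\begin{lemma}\label{lemma:parts}
A locally integrable function $F$ on $M$ is constant almost everywhere if and only if $\int F\,DN\,d\mu=0$ for all $N\in\scriptn$.
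\end{lemma}

\begin{proof}
By a partition of unity and the connectedness of $M$, it suffices to treat a graph $x=(s,\phi(s))$ over a box in $\reals^{d-1}$. Regard $\psi$ as a function of $s$. Then $\nabla\psi=(\nabla_s\psi,0)$ and $\nu\,d\mu=(-\nabla\phi,1)\,ds$, so the components of $DN\,d\mu$ are
\[\partial_i\psi\,ds\quad\text{and}\quad(\partial_j\psi\,\partial_i\phi-\partial_i\psi\,\partial_j\phi)\,ds\qquad(1\le i,j\le d-1).\]
Integration by parts shows that each has integral zero. Conversely, if $\int F\,\partial_i\psi\,ds=0$ for all $i$ and $\psi$, then $F$ has zero distributional gradient and is constant almost everywhere.
\end{proof}

The next lemma is the statement about concurrent lines.

\begin{lemma}\label{lemma:lines}
Let $E:\scriptn\to\complex^d$ and $B:\scriptn\to\Lambda^2\complex^d$ be linear maps such that $B(N)\wedge E(N)=0$ for all $N$. If $E$ has rank at least $3$, then there is $v\in\complex^d$ such that $B(N)=E(N)\wedge v$ for all $N$.
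\end{lemma}

\begin{proof}
Polarising the hypothesis gives
\begin{equation}\label{polar}
B(N)\wedge E(N')+B(N')\wedge E(N)=0\quad\text{for all }N,N'\in\scriptn.
\end{equation}
Choose $N_1,N_2,N_3$ so that the vectors $e_i=E(N_i)$ are independent. Since $B(N_i)\wedge e_i=0$, we can write $B(N_i)=e_i\wedge a_i$ with $a_i\in\complex^d$. For $i\ne j$, (\ref{polar}) gives $(a_j-a_i)\wedge e_i\wedge e_j=0$, so the lines $a_i+\complex e_i$ and $a_j+\complex e_j$ meet in a point $p_{ij}$. The vectors $p_{12}-p_{13}$, $p_{23}-p_{12}$, $p_{13}-p_{23}$ are multiples of $e_1,e_2,e_3$ respectively and sum to zero, so they all vanish. Thus the three lines share a point $v$, and $B(N_i)=e_i\wedge v$.

Now let $N$ be arbitrary and put $\beta=B(N)-E(N)\wedge v$. With $N'=N_i$, (\ref{polar}) says that $\beta\wedge e_i=0$. Extend $e_1,e_2,e_3$ to a basis of $\complex^d$. Any term $e_j\wedge e_k$ occurring in $\beta$ must then have $i\in\{j,k\}$ for each of $i=1,2,3$, which is impossible. So $\beta=0$.
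\end{proof}

Let $f$ and $h$ be as in Proposition~\ref{prop:unimodular}. We will apply Lemma~\ref{lemma:lines} to
\[E(N)=\int fN\,d\mu,\qquad B(N)=\int f\,DN\,d\mu.\]

The map $E$ has rank at least $3$. Indeed, if $\xi\in\complex^d$ annihilates its range, then locally $\int\psi f\,(\xi\cdot\nu)\,d\mu=0$ for all test functions $\psi$. As $f$ does not vanish, $\xi$ annihilates every normal vector of $M$, and three of these are independent.

To verify the other hypothesis, fix $N\in\scriptn$. Let $\rho$ be the finite $\Lambda^3\complex^d$-valued Borel measure on $\reals^d$ given by
\[\int H\,d\rho=\iint H(x+y)\,DN(x)\wedge N(y)\,d\mu(x)\,d\mu(y)\]
for bounded Borel functions $H$. Let $\xi\in i\reals^d$ and put $w=\int e^{\xi\cdot x}N\,d\mu$. Integrating (\ref{product}) and using Lemma~\ref{lemma:parts} with $F=1$ gives $\int e^{\xi\cdot x}DN\,d\mu=-\xi\wedge w$. Therefore
\[\int e^{\xi\cdot z}\,d\rho(z)=-\xi\wedge w\wedge w=0.\]
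The Fourier transform of $\rho$ vanishes, so $\rho=0$. Since $h(x+y)=f(x)f(y)$ almost everywhere, it follows that
\[B(N)\wedge E(N)=\int h\,d\rho=0.\]

Lemma~\ref{lemma:lines} now provides $v\in\complex^d$ with $B(N)+v\wedge E(N)=0$ for all $N\in\scriptn$. By (\ref{product}), this says that
\[\int f(x)e^{-v\cdot x}\,D(e^{v\cdot x}N)\,d\mu(x)=0.\]
Every element of $\scriptn$ has the form $e^{v\cdot x}N$. By Lemma~\ref{lemma:parts}, $f(x)e^{-v\cdot x}$ is almost everywhere equal to a constant, which is non-zero because $|f|=1$.
\qed

\end{document}
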